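\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}

\title[Equivariant quantization without Casimir operators]{The $\mathfrak{osp}(p+1,q+1|2r)$-equivariant quantization without Casimir operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\euler}{\mathcal{E}}
\newcommand{\bE}{\bar{E}}
\newcommand{\bd}{\bar{\partial}}
\newcommand{\dive}{\operatorname{div}}

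\begin{document}

\begin{abstract}
Leuther, Mathonet and Radoux proved that the superspace $\R^{p+q|2r}$ carries a unique $\mathfrak{osp}(p+1,q+1|2r)$-equivariant quantization when its superdimension $d$ is nonzero and the shift $\delta$ is not resonant. We give an elementary proof that uses neither a Casimir operator nor a decomposition of symmetric tensors. Existence and uniqueness both follow from one lemma, obtained by contracting the Lie derivatives along the inversions in three ways. The proof applies whenever $2d\delta$ is not an integer. This is more than the original statement, since the resonant values turn out to be all the rational numbers.
\end{abstract}

\maketitle

\section{Introduction}

An equivariant quantization assigns to each symbol a differential operator with that principal symbol, compatibly with a given Lie algebra of vector fields. The notion goes back to P.~Lecomte and V.~Ovsienko \cite{LO}, who treated the projective algebra. For the conformal algebra $\mathfrak{so}(p+1,q+1)$, C.~Duval, P.~Lecomte and V.~Ovsienko \cite{DLO} obtained existence and uniqueness for operators from $\lambda$-densities to $\mu$-densities whenever $\delta=\mu-\lambda$ avoids a set of \emph{resonant} values. They diagonalize the Casimir operator on symbols by means of the harmonic decomposition and then lift its eigenvectors.

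The extensions to other geometries in \cite{BM,CS} also rest on Casimir operators. The exact set of exceptional shifts in the conformal case was found by J.~\v{S}ilhan \cite{Sil} and J.-P.~Michel \cite{Mic}. Michel showed that unique existence is equivalent to the absence of invariant operators lowering the degree of symbols. His proof takes a limit of the generic quantizations supplied by the Casimir method.

In supergeometry, T.~Leuther, P.~Mathonet and F.~Radoux \cite[Theorem~4.3]{LMR} extended the theorem of \cite{DLO} to $\mathfrak{osp}(p+1,q+1|2r)$, for $d=p+q-2r\neq0$. Here the Casimir operator need not be diagonalizable. They compute it from dual bases of the algebra, compare its actions on symbols and on operators, find its minimal polynomial, and solve a triangular system for generalized eigenvectors.

We prove their theorem without any of these steps. Our only tool is Lemma~\ref{key}: if $2d\delta\notin\Z$, a linear form on symbols that is homogeneous of positive degree and invariant under the inversions is zero. We use it twice.
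\begin{itemize}
\item On polynomial symbols, it says that the inversions generate everything from the constant symbols. These have an obvious quantization, and a dimension count gives existence.
\item On smooth symbols, it excludes equivariant maps that lower the degree. This gives uniqueness.
\end{itemize}
All nonzero superdimensions are treated alike. We also observe that the non-resonant shifts are exactly the irrational ones, so our hypothesis is strictly weaker than that of \cite{LMR}. We say nothing about the resonant shifts with $2d\delta\in\Z$, which are settled for $r=0$ in \cite{DLO,Sil,Mic}.

Several of the underlying ideas are classical. Polynomial tensor fields are dual to generalized Verma modules (see \cite{Con,CG} for the use of this fact in projective quantization). In that language, Lemma~\ref{key} asserts the absence of singular vectors, and our construction is the universal property of a Verma module. For Lie algebras, statements of this kind follow from Jantzen's determinant formula \cite{Jan}; its super version \cite{OY} assumes a purely even Levi factor, which ours in general is not. The principle that the absence of invariants governs existence as well as uniqueness is Michel's. The use of translations and dilations to show that a map is a differential operator comes from \cite{LO}. Finally, for $r=0$, formula (\ref{inv}) appears in \cite{DLO}, where a contraction with the fibre variables serves to compute a commutant. What we add is the direct proof of the lemma and the short passage from it to the theorem. None of the results just quoted is used in our proofs.

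\section{Notation and problem setting}

The setting is that of \cite{LMR}. We write $y^1,\ldots,y^{p+q+2r}$ for the even coordinates $x^1,\ldots,x^{p+q}$ followed by the odd coordinates $\theta^1,\ldots,\theta^{2r}$. The parity of $y^i$ is $\tilde\imath$, so that $d=\sum_i(-1)^{\tilde\imath}$. We put $\partial_i=\partial/\partial y^i$ and $\cF=C^\infty(\R^{p+q|2r})$. Brackets are supercommutators.

\subsection{The orthosymplectic algebra of vector fields}
Consider the quadratic function
\[
F=\frac12\sum_{i=1}^p(x^i)^2-\frac12\sum_{i=p+1}^{p+q}(x^i)^2+\sum_{i=1}^r\theta^i\theta^{i+r},
\]
and set $y_i=\partial_iF=\sum_jg_{ij}y^j$. The matrix $(g_{ij})$ is even and invertible, and $g_{ij}=(-1)^{\tilde\imath\tilde\jmath}g_{ji}$. We lower all indices by the rule $a_i=\sum_jg_{ij}a^j$ and raise them by the inverse rule. Thus
\begin{equation}\label{raise}
\partial^i(F)=y^i,\qquad \partial^i(y_j)=(-1)^{\tilde\imath\tilde\jmath}\partial_j\partial^i(F)=(-1)^{\tilde\imath}\delta^i_j .
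\end{equation}

The algebra $\g=\mathfrak{osp}(p+1,q+1|2r)$ is realized as $\g_{-1}\oplus\g_0\oplus\g_1$. Here $\g_{-1}$ is spanned by the $\partial_i$, and $\g_0$ by the Euler field $\euler=\sum_iy^i\partial_i$ and the linear fields that annihilate $F$. The space $\g_1$ is spanned by the \emph{inversions}
\[
K^i=y^i\euler-F\partial^i ,
\]
which are the fields $(-1)^{\tilde\imath}X^{\varepsilon^i}$ of \cite{LMR}. This decomposition is the grading by the eigenvalues of $\operatorname{ad}\euler$. In particular, $\g_1$ is abelian.

\subsection{Differential operators and symbols}
A homogeneous vector field $X=\sum_iX^i\partial_i$ acts on $\lambda$-densities by $X+\lambda\dive X$, where $\dive X=\sum_i(-1)^{\tilde\imath\widetilde{X^i}}\partial_iX^i$. For instance,
\[
\dive\euler=d,\qquad \dive K^i=(d+1)y^i-y^i=d\,y^i .
\]
Let $\cD=\cD_{\lambda,\mu}$ be the space of differential operators $\sum_\alpha f_\alpha\partial^\alpha$, with $f_\alpha\in\cF$, from $\lambda$-densities to $\mu$-densities. Let $\cD^k$ consist of those of order at most $k$. With $\delta=\mu-\lambda$, the action of vector fields on $\cD$ is
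\begin{equation}\label{action}
\cL_XD=[X+\lambda\dive X,D]+\delta(\dive X)D .
\end{equation}

The space of symbols $\cS=\cS_\delta$ is the sum of the quotients $\cS^k=\cD^k/\cD^{k-1}$, and $\sigma_k\colon\cD^k\to\cS^k$ is the projection. As an algebra, $\cS$ consists of the polynomials over $\cF$ in the supercommuting variables $\xi_i=\sigma_1(\partial_i)$. By (\ref{action}), the induced action $\rL_X$ on $\cS$ is the sum of the multiplication by $\delta\dive X$ and of the derivation
\begin{equation}\label{deriv}
f\mapsto X(f)\quad(f\in\cF),\qquad \xi_j\mapsto\sigma_1([X,\partial_j]).
\end{equation}
On both $\cD$ and $\cS$, the field $\partial_i$ acts by differentiating the coefficients.

We denote by $\cP_{n,k}$ the finite-dimensional space of polynomials that are homogeneous of degree $n$ in $y$ and $k$ in $\xi$, and we set $\cP=\bigoplus_{n,k}\cP_{n,k}\subset\cS$. For a symbol or an operator, the notation $|_0$ means that its coefficients are evaluated at $y=0$. Throughout, we put
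\[
w=d\delta .
\]

\subsection{Equivariant quantizations}
A \emph{quantization} is a linear map $Q\colon\cS\to\cD$ such that $Q(S)\in\cD^k$ and $\sigma_k(Q(S))=S$ for all $k$ and all $S\in\cS^k$. Such a map is bijective, by induction on the order. It is \emph{equivariant} if $\cL_XQ=Q\rL_X$ for all $X\in\g$.

\section{Tools for the quantization}

\subsection{The action of the inversions}
Four families of operators act on $\cS$ and preserve $\cP$: the multiplications by $y^i$ and by $\xi^i$, and the derivatives $\partial_i$ and $\bd_i=\partial/\partial\xi^i$. The \emph{contraction} of two families is $a\cdot b=\sum_ia^ib_i$. Besides $y\cdot y=2F$, we need
\[
E=y\cdot\partial,\qquad \bE=\xi\cdot\bd,\qquad U=y\cdot\xi,\qquad V=y\cdot\bd,\qquad R=\xi\cdot\xi=2F(\xi).
\]
The operators $E$ and $\bE$ count the degrees in $y$ and in $\xi$, and $\rL_\euler=E-\bE+w$.

The supersymmetry of $(g_{ij})$ gives $a\cdot b-b\cdot a=\sum_i[a^i,b_i]$. By (\ref{raise}), which also holds for $\xi$ and $\bd$, contraction is therefore symmetric on our four families, except that
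\begin{equation}\label{trace}
\partial\cdot y=E+d,\qquad \bd\cdot\xi=\bE+d .
\end{equation}
Moreover, $V$ is the even derivation that annihilates $\cF$ and sends $\xi^i$ to $y^i$. Hence
\begin{equation}\label{comm}
[V,\xi^i]=y^i,\qquad [V,U]=2F,\qquad [V,R]=2U .
\end{equation}

\begin{lemma}\label{formula}
The inversion $K^i$ acts on $\cS$ by the operator
\begin{equation}\label{inv}
L^i_w=y^i(E-\bE+w)-F\partial^i-U\bd^i+\xi^iV .
\end{equation}
For every real $w$, we have $L^i_wR=RL^i_{w-2}$.
\end{lemma}

\begin{proof}
The term $wy^i$ is $\delta\dive K^i$. The other terms form a derivation $L^i_0$ that agrees with $K^i$ on $\cF$ and sends $\xi_j$ to $-y^i\xi_j-(-1)^{\tilde\imath}\delta^i_jU+\xi^iy_j$. This is the symbol of
\[
[K^i,\partial_j]=-y^i\partial_j-(-1)^{\tilde\imath}\delta^i_j\euler+(-1)^{\tilde\imath\tilde\jmath}y_j\partial^i ,
\]
so $L^i_0$ is the derivation (\ref{deriv}). The second claim holds because
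\[
L^i_0(R)=-2y^iR-2U\xi^i+2\xi^iU=-2y^iR .\qedhere
\]
\end{proof}

\subsection{A vanishing lemma}
For a linear form $\varphi$ and an operator $A$, we write $\varphi A$ for $\varphi\circ A$. No continuity or parity is required of $\varphi$.

\begin{lemma}\label{key}
Let $2w\notin\Z$, and let $n\geqslant1$ and $k\geqslant0$ be integers. If a linear form $\varphi$ on $\cS$, or on $\cP$, satisfies
\[
\varphi E=n\varphi,\qquad \varphi\bE=k\varphi,\qquad \varphi L^i_w=0\quad\text{for all }i,
\]
then $\varphi=0$.
\end{lemma}

\begin{proof}
We argue by induction on $k$, for all $w$ at once. First, $\varphi R=0$. If $k<2$, this holds because $\varphi$ vanishes in $\xi$-degrees other than $k$. If $k\geqslant2$, it holds by induction, since Lemma~\ref{formula} shows that $\varphi R$ satisfies the hypotheses with $(k-2,w-2)$ in place of $(k,w)$.

Put $h=w+n-k-2$, so that $2h\notin\Z$. Since $y^iE=(E-1)y^i$ and $\xi^iV=V\xi^i-y^i$, the equation $\varphi L^i_w=0$ reads
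\begin{equation}\label{main}
h\,\varphi y^i-\varphi F\partial^i-\varphi U\bd^i+\varphi V\xi^i=0 .
\end{equation}
We contract it on the right with $y$, $\xi$ and $\bd$ in turn, using (\ref{trace}), (\ref{comm}) and the degree relations
\[
FE=(E-2)F,\qquad U\bE=(\bE-1)U,\qquad V\bE=(\bE+1)V .
\]
Contraction with $y$ gives
\[
0=2h\,\varphi F-\varphi F(E+d)+\varphi[V,U]=(2h-n-d+4)\,\varphi F ,
\]
so $\varphi F=0$. Since $\varphi R=0$, contraction with $\xi$ now gives
\[
0=h\,\varphi U-\varphi U(\bE+d)+\varphi[V,R]=(h-k-d+3)\,\varphi U ,
\]
so $\varphi U=0$. Contraction with $\bd$ then gives
\[
0=h\,\varphi V+\varphi V\bE=(h+k+1)\,\varphi V ,
\]
so $\varphi V=0$. Equation (\ref{main}) is thus reduced to $\varphi y^i=0$, and we obtain $n\varphi=\varphi E=\sum_i\varphi y^i\partial_i=0$.
\end{proof}

\section{Construction of the quantization}

We first compare the condition $2w\notin\Z$ with the hypothesis of \cite{LMR}. The latter is stated in terms of the numbers
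\begin{align*}
\alpha_{k,s,\delta}&=-[(w-k)^2-d(w-2k)+k^2-2k]+2s(d+2(k-s-1))\\
&=-(w-k)(w-k-d)-(k-2s)(k-2s+d-2).
\end{align*}
They play no role here beyond this comparison.

\begin{definition}
The shift $\delta$ is \emph{resonant} if $\alpha_{k,s,\delta}=\alpha_{l,t,\delta}$ for some $k,l,s,t\in\N$ with $k>l$, $2s\leqslant k$ and $2t\leqslant l$.\footnote{The bounds on $s$ and $t$ are imposed in Proposition~4.2 of \cite{LMR} but not in its Definition~4.1. Our Proposition~\ref{rational} holds with or without them. In the closed formula for the resonant values printed there, $+s+t$ in the first numerator should read $-s-t$.}
\end{definition}

\begin{proposition}\label{rational}
If $d\neq0$, then $\delta$ is resonant if and only if it is rational.
\end{proposition}

\begin{proof}
The difference $\alpha_{k,s,\delta}-\alpha_{l,t,\delta}$ lies in $2(k-l)w+\Z$, so resonant values are rational. Conversely, given $j,c,m,t\in\N$ with $j\geqslant1$, put $s=j+c+t$, $k=m+2s$ and $l=k-j$. Then $k-2s=m$ and $l-2t=m+j+2c$ are nonnegative, and
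\begin{align*}
\alpha_{l,t,\delta}-\alpha_{k,s,\delta}&=j(k+l+d-2w)-(j+2c)(2m+j+2c+d-2)\\
&=2j(j+1-w+2t)-2c(2m+2c+d-2).
\end{align*}
Let $\epsilon\in\{1,2\}$ have the parity of $d$. If $w$ is rational, choose $j$ so that $c=j(j+1-w)/\epsilon$ is a positive integer. For a large integer $z$, put $t=cz$ and define $m\in\N$ by $2m+2c+d-2=\epsilon+2jz$. The difference then vanishes.
\end{proof}

\begin{theorem}\label{thm}
If $2d\delta\notin\Z$, there is exactly one $\mathfrak{osp}(p+1,q+1|2r)$-equivariant quantization $\cS_\delta\to\cD_{\lambda,\mu}$. In particular, this holds if $d\neq0$ and $\delta$ is not resonant.
\end{theorem}

\begin{proof}
The second assertion follows from the first by Proposition~\ref{rational}. To prove the first, we fix $k$ and work on $\cS^k$.

\smallskip\noindent\emph{Existence on polynomial symbols.}
The operators $L^i_w$ raise the degree in $y$ by one and preserve the degree in $\xi$. For $n\geqslant1$, we have
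\begin{equation}\label{generate}
\cP_{n,k}=\sum_iL^i_w\,\cP_{n-1,k}.
\end{equation}
Indeed, take a linear form on $\cP_{n,k}$ that vanishes on the right-hand side and extend it by zero to the other summands of $\cP$. It is zero by Lemma~\ref{key}.

Define subspaces of $\cD^k$ by $Z_{-1}=0$ and
\[
Z_0=\operatorname{span}\{\partial^\alpha:|\alpha|=k\},\qquad Z_n=\sum_i\cL_{K^i}Z_{n-1}\quad(n\geqslant1).
\]
By (\ref{action}), $Z_0$ is annihilated by $\g_{-1}$ and preserved by $\g_0$. Induction on $n$ then gives $\cL_XZ_n\subset Z_{n+j}$ for $X\in\g_j$.

By (\ref{generate}), $\sigma_k$ maps $Z_n$ onto $\cP_{n,k}$. The operators $\cL_{K^i}$ supercommute and have the same parities as the $y^i$, so $\dim Z_n\leqslant\dim\cP_{n,k}$. Hence $\sigma_k\colon Z_n\to\cP_{n,k}$ is bijective for every $n$, and $\sigma_k$ is an even isomorphism from the $\g$-module $\sum_nZ_n$ onto $\bigoplus_n\cP_{n,k}$. We denote its inverse by $Q_0$.

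\smallskip\noindent\emph{Extension to smooth symbols.}
The operator $\cL_\euler$ acts by $w+n-k$ on $Z_n$ and by $w+|\beta|-|\alpha|$ on $y^\beta\partial^\alpha$. The coefficients of an element of $Z_n$ are therefore homogeneous polynomials of degrees at least $n-k$. It follows that $Q_0(S)|_0$ depends only on the derivatives of $S$ of order at most $k$ at the origin. So there is an even differential operator with constant coefficients $Q\colon\cS^k\to\cD^k$ such that $Q(S)|_0=Q_0(S)|_0$ for all polynomial $S$. Both maps commute with the action of the $\partial_i$. Hence $Q(S)$ and $Q_0(S)$ have the same Taylor coefficients, and $Q$ extends $Q_0$.

Now $\sigma_kQ-\mathrm{Id}$ and $\cL_XQ-Q\rL_X$, for $X\in\g$, are differential operators that vanish on polynomial symbols. They are thus zero, which proves existence.

\smallskip\noindent\emph{Uniqueness.}
Suppose that two equivariant quantizations $Q$ and $Q'$ differ on $\cS^k$. Let $l$ be least such that $(Q-Q')(\cS^k)\subset\cD^l$. Then $0\leqslant l<k$, and $A=\sigma_l(Q-Q')$ is a nonzero equivariant map from $\cS^k$ to $\cS^l$. Equivariance under $\euler$ means that $AE=(E+k-l)A$.

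Let $\varphi(S)$ be any one of the coefficients of $(AS)|_0$, and extend $\varphi$ by zero to the other summands of $\cS$. All symbols in the images of $E$ and of the $L^i_w$ vanish at $y=0$. Hence $\varphi E=(k-l)\varphi$ and $\varphi L^i_w=0$, and Lemma~\ref{key} gives $(AS)|_0=0$ for all $S\in\cS^k$.

A translation $\tau$ of the even variables preserves $\g$, on which it acts as $\exp(\operatorname{ad}X)$ for some even $X\in\g_{-1}$. So $\tau A\tau^{-1}$ is also equivariant, and the same argument shows that $AS$ vanishes at every point $(x,\theta)=(a,0)$. Applying this to the derivatives of $S$ in the odd variables, we see that every component of $AS$ in its expansion in $\theta$ vanishes. Thus $A=0$, a contradiction.
\end{proof}

\section{Explicit formulae}

The proof describes $Q$ on $\cS^k$ as the differential operator with constant coefficients, of order at most $k$, that is determined by
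\[
Q\bigl(\rL_{K^{i_1}}\cdots\rL_{K^{i_n}}(\xi_{j_1}\cdots\xi_{j_k})\bigr)=\cL_{K^{i_1}}\cdots\cL_{K^{i_n}}(\partial_{j_1}\cdots\partial_{j_k}),\qquad 0\leqslant n\leqslant k .
\]
As an illustration, take $k=1$ and identify symbols with vector fields. The field $S=\rL_{K^i}\xi_j=[K^i,\partial_j]+wy^i\partial_j$ has divergence $(-1)^{\tilde\imath}(w-d)\delta^i_j$, while (\ref{action}) gives $\cL_{K^i}\partial_j=S-(-1)^{\tilde\imath}\lambda d\,\delta^i_j$. Therefore
\[
Q(S)=S+\frac{\lambda}{1-\delta}\dive S\qquad\text{for all }S\in\cS^1,
\]
in agreement with \cite[Proposition~5.1]{LMR}.

\begin{thebibliography}{99}

\bibitem{BM} F.~Boniver and P.~Mathonet, \emph{IFFT-equivariant quantizations}, J. Geom. Phys. \textbf{56} (2006); arXiv:math/0109032.

\bibitem{CS} A.~\v{C}ap and J.~\v{S}ilhan, \emph{Equivariant quantizations for AHS-structures}, Adv. Math. \textbf{224} (2010); arXiv:0904.3278.

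\bibitem{Con} C.~H.~Conley, \emph{Quantizations of modules of differential operators}, arXiv:0810.2156.

\bibitem{CG} C.~H.~Conley and D.~Grantcharov, \emph{Quantization and injective submodules of differential operator modules}, arXiv:1412.8071.

\bibitem{DLO} C.~Duval, P.~Lecomte and V.~Ovsienko, \emph{Conformally equivariant quantization: existence and uniqueness}, Ann. Inst. Fourier \textbf{49} (1999), 1999--2029.

\bibitem{Jan} J.~C.~Jantzen, \emph{Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. \textbf{226} (1977), 53--65.

\bibitem{LO} P.~Lecomte and V.~Ovsienko, \emph{Projectively equivariant symbol calculus}, Lett. Math. Phys. \textbf{49} (1999), 173--196.

\bibitem{LMR} T.~Leuther, P.~Mathonet and F.~Radoux, \emph{On $\mathfrak{osp}(p+1,q+1|2r)$-equivariant quantizations}, arXiv:1107.1387.

\bibitem{Mic} J.-P.~Michel, \emph{Conformally equivariant quantization -- a complete classification}, SIGMA \textbf{8} (2012), 022.

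\bibitem{OY} Y.~Oshima and M.~Yamazaki, \emph{Determinant formula for parabolic Verma modules of Lie superalgebras}, arXiv:1603.06705.

\bibitem{Sil} J.~\v{S}ilhan, \emph{Conformally invariant quantization -- towards the complete classification}, Differential Geom. Appl. \textbf{33} (2014), suppl., 162--176.

\end{thebibliography}

\end{document}
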